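\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\ring}{\mathcal{R}}

\begin{document}

\title{Perfect Matching Cut for $P_{12}$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A red-blue coloring of the vertices of a graph is a {\em perfect matching cut} ({\em p.m.c.}) if each vertex has exactly one neighbor of the other color. The {\em Perfect Matching Cut} (PMC) problem is to decide whether a graph has a p.m.c. It is known to be polynomial for $P_6$-free graphs and NP-complete for $P_{14}$-free graphs, and the seven cases in between have been open.

We close this gap: PMC on $P_t$-free graphs is solvable in polynomial time for $t \le 12$ and NP-complete for $t \ge 13$. More generally, we determine the complexity of PMC on $H$-free graphs for every linear forest $H$.
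\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. A coloring of $V$ with red and blue is a {\em perfect matching cut} ({\em p.m.c.}) if every vertex has exactly one neighbor of the other color, called its {\em mate}. The {\sc Perfect Matching Cut} (PMC) problem asks whether a given graph has such a coloring. Heggernes and Telle \cite{HT} introduced it and proved that it is NP-complete. Like Efficient Domination, it is an exact domination problem: each color class must dominate every vertex of the other class exactly once.

\medskip

A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_t$ for the path on $t$ vertices, $H+H'$ for a disjoint union, and $sH$ for $s$ disjoint copies of $H$. A {\em linear forest} is a disjoint union of paths.

\medskip

Le and Telle \cite{LT} showed that PMC is NP-complete for subcubic bipartite graphs of arbitrarily large girth, and polynomial for chordal graphs and for graphs without the subdivided claw $S_{1,2,2}$. Lucke, Paulusma and Ries \cite{LPR} solved the $P_6$-free case and asked whether PMC is hard on $P_t$-free graphs for some $t$. They also proved the following.

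\begin{lemma}[\cite{LPR}]\label{plusP4}
If PMC is solvable in polynomial time for $H$-free graphs, then the same holds for $(H+P_4)$-free graphs.
\end{lemma}

Le and Le \cite{LL} answered the question by proving NP-completeness for $(3P_6,2P_7,P_{14})$-free graphs, and asked whether $14$ can be lowered. The cases $7 \le t \le 13$ are listed as open in \cite{LL}; see also the overview in \cite{LMO}. We settle all of them, and all other linear forests as well.

\begin{theorem}\label{main}
Let $H$ be a linear forest. If $H$ is an induced subgraph of $sP_4+P_{12}$ or of $sP_4+P_5+P_{10}$ for some $s \ge 0$, then PMC is solvable in polynomial time for $H$-free graphs. Otherwise it is NP-complete for $H$-free graphs.
\end{theorem}

Our starting point is the algorithm of Brandst\"adt and Mosca \cite{BM} for Weighted Efficient Domination on $P_6$-free graphs. After guessing one vertex of the solution, they are left with a clique of vertices which still have to be dominated, and with components attached to it. Two edges hanging from different clique vertices cannot be independent of each other, since this would give a $P_6$. As a consequence, one more well-chosen guess leaves at most three components undecided.

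We use the same principle with hanging paths in place of edges, and with a bounded number of guesses in place of one. If guessing does not make the instance easy, then Ramsey's theorem gives many copies of one difficult configuration, attached to something that behaves like a clique. We show that such a configuration always contains hanging paths which are too long. The algorithm is given in Section \ref{poly}. The hardness proofs in Section \ref{hard} take the path-blocking cliques and the cube gadget from \cite{LL}.

\section{PMC on $P_{12}$-free graphs in polynomial time}\label{poly}

A graph has a p.m.c.\ if and only if each of its components has one. Throughout this section, $G$ is connected and is $P_{12}$-free or $(P_5+P_{10})$-free. In both cases, induced paths of $G$ have at most $15$ vertices.

In Subsection \ref{reduce} we show that the only difficulty comes from vertices with three possible mates. In Subsection \ref{three} we study the graph around such a vertex, and in Subsection \ref{rounds} we deduce that boundedly many guesses get rid of them.

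\subsection{Reducing the set of possible mates}\label{reduce}

A {\em pair} is an ordered pair $(p,q)$ of adjacent vertices without a common neighbor. It {\em prescribes} red to $N[p]\setminus\{q\}$ and blue to $N[q]\setminus\{p\}$. Two pairs are {\em compatible} if they do not prescribe different colors to any vertex. A {\em state} is a set $A$ of pairs. It {\em admits} a p.m.c.\ $\sigma$ if it contains $(p,q)$ whenever $p$ is red in $\sigma$ and $q$ is its mate.

We use a local consistency test of the kind that is standard in constraint satisfaction (see e.g.\ \cite{FV}). A set $P \subseteq A$ is {\em $0$-extendable} if its pairs are mutually compatible. It is {\em $(i+1)$-extendable} if every vertex of $G$ lies in some $\pi \in A$ such that $P \cup \{\pi\}$ is $i$-extendable. Let $D \ge 1$ be a constant, to be fixed in Subsection \ref{rounds}.

\begin{definition}
Let $A$ be a state in which every vertex lies in some pair.
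\begin{itemize}
\item[$(i)$] A vertex is {\em red} if it is the first entry of all its pairs, {\em blue} if it is the second entry of all its pairs, and {\em uncolored} otherwise.
\item[$(ii)$] A {\em root} is a colored vertex with an uncolored neighbor.
\item[$(iii)$] The edges with at least one uncolored end form a subgraph of $G$. The vertex sets of its components are the {\em clusters}. Thus a cluster consists of uncolored vertices and roots.
\item[$(iv)$] An edge $pq$ is {\em allowed} if $(p,q) \in A$ or $(q,p) \in A$. An uncolored vertex is {\em critical} if it lies on at least three allowed edges.
\end{itemize}
\end{definition}

{\bf Pair-Reduction Algorithm}

\medskip

{\bf Given:} A state $A$.\\
{\bf Task:} Delete pairs without losing any p.m.c.\ admitted by $A$.

\begin{itemize}
\item[(a)] {\bf While} $\{\pi\}$ is not $D$-extendable for some $\pi \in A$, delete $\pi$. {\bf If} $A=\emptyset$ {\bf then} STOP.
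\item[(b)] {\bf If} a pair joins a root $u$ of a cluster $K$ to a component of $G[K]-u$ with an even number of vertices {\bf then} delete this pair and go to (a).
\end{itemize}

The algorithm takes polynomial time. A nonempty state is {\em reduced} if neither step deletes a pair.

\begin{lemma}\label{basic}
If a state admits $\sigma$, then so does the reduced state $A$ computed from it. Moreover, for every cluster $K$ of $A$:
\begin{itemize}
\item[$(i)$] The prescriptions of all pairs agree with the colors of the colored vertices.
\item[$(ii)$] An uncolored vertex has at most one red and at most one blue neighbor.
\item[$(iii)$] A root has no colored neighbor of the other color. It has at least two uncolored neighbors, and the edges to all its uncolored neighbors are allowed.
\item[$(iv)$] A pair which meets $K$ lies in $K$, and no root is a cut vertex of $G[K]$.
\end{itemize}
\end{lemma}

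{\bf Proof.}
Step (a) deletes no pair of $\sigma$. After Step (a), $(i)$ holds, since a pair which prescribes the wrong color to $w$ is compatible with no pair containing $w$. An uncolored vertex occurs both as a first and as a second entry, so $(i)$ implies $(ii)$.

Let $t$ be an uncolored neighbor of a root $u$, say $u$ is blue. By $(i)$, the only pair with first entry $t$ is $(t,u)$. It prescribes blue to all other neighbors of $u$, so none of them is red. A pair with second entry $t$ is compatible with some pair $(t',u)$, and $t' \neq t$ is uncolored. This gives $(iii)$ and the first part of $(iv)$.

Hence the mates in $\sigma$ form a perfect matching of $G[K]$. For a root $u \in K$, the component of $G[K]-u$ containing the mate of $u$ is therefore odd, and all others are even. So Step (b) deletes no pair of $\sigma$. Every component of $G[K]-u$ contains an uncolored neighbor of $u$. By $(iii)$, Step (b) thus applies whenever $u$ is a cut vertex.
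\qed

\medskip

All neighbors of a cluster $K$ outside $K$ are colored. A {\em solution for $K$} is a coloring of the uncolored vertices of $K$ such that every vertex of $K$ has exactly one neighbor of the other color. Different clusters can be solved independently.

\begin{lemma}\label{easy}
Let $A$ be a reduced state which admits a p.m.c.\ $\sigma$. If a cluster $K$ has no critical vertex, then a solution for $K$ can be found in polynomial time.
\end{lemma}

{\bf Proof.}
Let $Z$ be the set of uncolored vertices of $K$ which are adjacent to a root. Let $t \in Z$ be adjacent to $u$, say $u$ is blue. As $t$ is not critical, its pairs are $(t,u)$ and one pair $(q,t)$. Both prescribe red to $q$. Hence a pair with second entry $q$ would not be $D$-extendable, and $q$ is a red root.

So each $t \in Z$ is adjacent to exactly two roots, and its mate in $\sigma$ is one of them. Conversely, the mate of each root of $K$ is in $Z$. Thus $K$ has $|Z|$ roots, and there are $2|Z|$ edges between them and $Z$. By Lemma \ref{basic} $(iii)$, each root has exactly two uncolored neighbors. Hence every vertex of $K$ lies on at most two allowed edges.

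We now impose the following conditions for each $w \in K$. Along every edge at $w$ which is not allowed, the colors are equal. If $wp$ is the only allowed edge at $w$, then $w$ and $p$ have different colors. If $wp$ and $wq$ are the two allowed edges, then $p$ and $q$ have different colors. Together with the colors of the colored vertices, this is an instance of 2-SAT. It is satisfied by $\sigma$, and every satisfying assignment is a solution for $K$.
\qed

\medskip

To {\em reveal} a vertex $w$ means to choose one pair containing $w$ and to delete all other pairs containing $w$. After the next reduction, all of $N[w]$ is colored, and so $w$ belongs to no cluster. If we choose the pair of $\sigma$, then the state still admits $\sigma$.

\subsection{Vertices with three possible mates}\label{three}

This subsection does not refer to $G$. A {\em marked graph} $F$ is a finite or countable graph in which each vertex is red, blue or uncolored, and some of the colored vertices are called {\em dense}. All other vertices are {\em private}. The dense vertices will play the role of the clique in \cite{BM}.

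A {\em solution} of $F$ is a p.m.c.\ of $F$ which extends the given colors. Let $q_1,\ldots,q_\ell$ be private vertices and let $u,u'$ be dense. The sequence $q_1\ldots q_\ell$ is a {\em tail at $u$} if $uq_1\ldots q_\ell$ is an induced path, and a {\em bridge} between $u$ and $u'$ if $uq_1\ldots q_\ell u'$ is an induced path. Its {\em length} is $\ell$.

\begin{lemma}\label{key}
No marked graph $F$ has all of the following properties.
\begin{itemize}
\item[{\rm (F1)}] No red vertex is adjacent to a blue vertex, and there are at least three dense vertices.
\item[{\rm (F2)}] Every tail has length at most $4$.
\item[{\rm (F3)}] If a red and a blue dense vertex have tails of lengths $\ell,\ell' \ge 2$ and a bridge of length $a$, where $\ell+a+\ell' \ge 8$, then $\ell,\ell' \le 3$ and no five private vertices induce a $P_5$.
\item[{\rm (F4)}] Every uncolored vertex is red in some solution and blue in some solution. Some uncolored vertex $v$ has three different mates in three solutions.
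\item[{\rm (F5)}] If $Z$ is a set of at most two colored vertices and $C$ is a component of $F-Z$ with $C \neq F-Z$, then $|Z|=2$ and $Z$ has an uncolored neighbor outside $C$.
\end{itemize}
\end{lemma}

For the proof, suppose that $F$ has these properties. By (F4), an uncolored vertex has at most one red and at most one blue neighbor. Let $Q$ be the component containing $v$ in the subgraph induced by the private vertices. All neighbors of $Q$ outside $Q$ are dense, and by (F1) and (F5) there is at least one.

\subsubsection{Rings}

A {\em triple for $x \in Q$} consists of three solutions in which $x$ has three different mates and receives both colors. There is a triple for $v$. Indeed, take one solution for each color of $v$. If the two mates differ, add a solution with a third mate. Otherwise take two solutions with two further mates, and add a suitable one of the first two.

Fix any triple for any $x \in Q$. The {\em type} of a vertex is the vector of its three colors. Vertices of type RRR or BBB are red or blue {\em constants}. Every colored vertex is a constant, but a constant may be uncolored. We number the other six types by {\em positions} modulo $6$:
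\[
0=\mathrm{RBB},\quad 1=\mathrm{RRB},\quad 2=\mathrm{BRB},\quad 3=\mathrm{BRR},\quad 4=\mathrm{BBR},\quad 5=\mathrm{RBR}.
\]
Consecutive positions differ in one coordinate, and positions $j$ and $j+3$ are complementary.

The {\em partners} of a vertex are its mates in the triple. These are exactly its neighbors of a different type, and the sets of coordinates in which they differ from it partition $\{1,2,3\}$. Therefore a vertex at position $j$ either has a single partner, at position $j+3$, or is one of the following:
\begin{itemize}
\item a {\em fork}, with partners at $j-1$ and $j+1$ and a constant partner, its {\em anchor}; the anchor is blue for even $j$ and red for odd $j$;
\item a {\em bend}, with two partners, either at $j-1$ and $j+2$ or at $j-2$ and $j+1$;
\item a {\em link}, whose two partners are a red and a blue constant.
\end{itemize}
Likewise, an anchor has either three partners at the three positions of one parity, or two partners at complementary positions. In particular:
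\begin{equation}\label{anchor}
\parbox{0.86\textwidth}{An anchor has at most one neighbor at each position, and all constants adjacent to it have its color.}
\end{equation}

A non-constant partner of a fork or bend is again a fork or bend. So these vertices form cycles and two-way infinite paths, along which the position increases in {\em steps} of $1$ or $2$. A fork lies between two steps $1$, and a bend lies between a step $1$ and a step $2$. The vertex $x$ is a fork. We call the cycle or path through $x$ the {\em ring} $\ring$. Its vertices are uncolored and belong to $Q$. From now on, ``anchor'' means an anchor of a fork of $\ring$.

The ring has two consecutive steps $1$, it has no two consecutive steps $2$, and the steps of a cycle add up to a multiple of $6$. So $\ring$ has at least five vertices. Any four consecutive vertices have different positions, and hence induce a $P_4$. A vertex outside $\ring$ which is adjacent to $y \in \ring$ is the anchor of $y$ or has the position of $y$.

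Let $g \notin \ring$ have a neighbor on $\ring$. We say that $g$ {\em surrounds} $\ring$ if there is no induced path $gy_1y_2y_3y_4$ in which $y_1,\ldots,y_4$ are consecutive on $\ring$, in either direction.

\begin{claim}\label{surround}
If $g$ surrounds $\ring$, then $g$ is the anchor of all forks of $\ring$ of one parity, and $\ring$ is one of the following cycles:
\begin{itemize}
\item the {\em hexagon}, with steps $1,1,1,1,1,1$;
\item the {\em pentagon}, with steps $1,1,1,2,1$;
\item the $9$-cycle in which the steps $1,2,1$ are repeated three times.
\end{itemize}
In the last two cases, no other vertex surrounds $\ring$, and there is an induced path $gy_1y_2y_3$ along $\ring$.
\end{claim}

{\bf Proof.}
A non-constant $g$ has neighbors at only one position of $\ring$, so it does not surround $\ring$. Thus $g$ is an anchor. From each neighbor of $g$, the next one is reached within three steps. Both are forks of the same parity, so the steps are $1,1$ or $1,2,1$. By (\ref{anchor}), $\ring$ is a cycle consisting of at most three such arcs. Their sums must be $2+2+2$, $2+4$ or $4+4+4$. The pentagon has one fork which is not adjacent to $g$, and the $9$-cycle has none. The path $y_1y_2y_3$ lies on an arc $1,2,1$.
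\qed

\medskip

An {\em entry path} is an induced path $ul_1\ldots l_k$ outside $\ring$, with $k \ge 0$, such that $u$ is dense, $l_1,\ldots,l_k$ are private, and the last vertex $g$ is the only one with a neighbor on $\ring$. Every dense neighbor of $Q$ starts an entry path. Continuing along $\ring$, we obtain a tail at $u$ of length
\begin{equation}\label{lengths}
\begin{array}{ll}
k+4 & \mbox{if $g$ does not surround $\ring$,}\\
k+3 & \mbox{if $g$ surrounds the pentagon or the $9$-cycle,}\\
k+2 & \mbox{if $g$ surrounds the hexagon.}
\end{array}
\end{equation}
By (F2), $g$ surrounds $\ring$ whenever $k \ge 1$.

\subsubsection{The dense neighbors of $Q$}

We will show that the following holds for every triple:

\begin{itemize}
\item[$(*)$] $Q$ has exactly two dense neighbors. Both are anchors, and all their partners lie in $Q$.
\end{itemize}

\begin{claim}\label{twocolors}
If $Q$ has dense neighbors of both colors, then $(*)$ holds.
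\end{claim}

{\bf Proof.}
Suppose first that some dense neighbor $r$, say a red one, has no tail of length $3$. By (\ref{lengths}), $\ring$ is the hexagon and $r$ surrounds it. Let $e$ be an even vertex of $\ring$, let $c$ be its anchor, and let $f$ be next to $e$ on $\ring$. Since $fec$ is not a tail at $r$, the vertex $c$ is dense. Now $fe$ is both a tail at $r$ and a bridge, and the hexagon contains an induced $P_5$. By (F3), $c$ has no tail of length $4$, so $c$ surrounds $\ring$ as well. All partners of $r$ and $c$ lie on $\ring$. There is no further anchor, so by (\ref{lengths}) no further dense vertex starts an entry path. This is $(*)$.

Otherwise, let $r$ and $b$ be a red and a blue dense neighbor. Both have tails of length $3$, and there is a bridge between them through $Q$. By (F3), neither has a tail of length $4$. So by (\ref{lengths}), their entry paths have $k \le 1$ and end in vertices which surround $\ring$. By (\ref{anchor}), these two ends are a red and a blue constant. Hence $\ring$ is the hexagon. The two entry paths and one edge of the hexagon now give a bridge of length at least $2$, which contradicts (F3).
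\qed

\medskip

By symmetry, we may assume in Claims \ref{twoanchors}--\ref{pentagon} that all dense neighbors of $Q$ are blue. Then every red constant with a neighbor in $Q$ belongs to $Q$.

\begin{claim}\label{twoanchors}
At least two anchors are dense.
\end{claim}

{\bf Proof.}
Suppose not, and consider an entry path $ul_1\ldots l_k$ with $k \ge 1$. Its end $g=l_k$ surrounds $\ring$.

\medskip

Assume that $g$ is a red constant. Then $k \ge 2$ by (\ref{anchor}). By (\ref{lengths}), $k=2$ and $\ring$ is the hexagon. All partners of $g$ lie on $\ring$, so $l_1$ is a red constant. Its only partner is $u$, and it is uncolored by (F1).

Let $e$ be an even vertex of $\ring$ with anchor $c$. Let $f$ be next to $e$ and let $f'$ be opposite to $e$ on $\ring$. If $c$ is private, then $c$ is adjacent to $u$, since $l_1gfec$ is not a tail at $u$. But then $cefgf'$ is a tail at $u$. So all three even vertices have dense anchors, and by assumption these are the same vertex $u_0$.

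Take a solution in which $l_1$ is blue, and let $s$ be its mate there. If $s=g$, then the three odd vertices of $\ring$ are red in this solution. So are the three even ones, each having two red neighbors, and $u_0$ has three mates. Thus $s \neq g$. Then $s$ is not adjacent to $g$, since mates have no common neighbor. As $s \neq u$, it is a red constant of our triple. Now $efgl_1s$ is a tail at $u_0$, contradicting (F2).

\medskip

So $g$ is a blue constant, and by Claim \ref{surround} it is the anchor of all even forks. Hence no anchor is dense, and all entry paths end in the same vertex $g$. If $k \ge 2$, then $k=2$ and $\ring$ is the hexagon. In this case $l_1$ is a blue constant, and $l_1gef\rho$ is a tail at $u$, where $e,f$ are as above and $\rho$ is the anchor of $f$. Therefore $k=1$ for every entry path.

Let $w=g$ if $g$ is colored, and otherwise let $w$ be the unique blue neighbor of $g$. Every entry path contains $w$. But $F-w$ is connected by (F5), and a shortest path in $F-w$ from the dense vertices to $\ring$ gives an entry path. This is a contradiction.
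\qed

\begin{claim}\label{ispentagon}
$\ring$ is the pentagon.
\end{claim}

{\bf Proof.}
Suppose not. Let $y_1$ be a fork of $\ring$ with a dense anchor $u$, say at position $0$, and let $y_2,y_3,\ldots$ follow it on $\ring$. We first show that one of the following holds:
\begin{itemize}
\item[(a)] The first even fork after $y_1$ has anchor $u$.
\item[(b)] $y_1,\ldots,y_5$ are forks, $y_5$ has anchor $u$, and $y_2$ and $y_4$ have the same anchor.
\end{itemize}
If $y_1y_5$ is not an edge, then $y_1\ldots y_5$ is an induced path. By (F2), $u$ is adjacent to one of $y_3,y_4,y_5$. The steps from $y_1$ to the first such vertex are $1,1$ or $1,2,1$ or $1,1,1,1$. The first two cases give (a). In the third case, $y_1y_2y_3y_4$ followed by the anchor of $y_4$ is not a tail at $u$. So this anchor is adjacent to $y_2$, which gives (b).

If $y_1y_5$ is an edge, then $y_5$ has position $0$, because $\ring$ is not a $5$-cycle. So the steps are $1,2,1,2$, and $y_2,\ldots,y_5$ are bends. The vertex $y_6 \neq y_2$ has position $1$, and $y_7,y_8$ have positions in $\{2,3,4\}$. Hence $y_1y_5y_6y_7y_8$ is an induced path, and $u$ is adjacent to $y_7$ or $y_8$. The steps from $y_5$ to this vertex are $1,1$ or $1,2,1$, which gives (a).

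\medskip

Since $u$ has at most three neighbors on $\ring$, it follows that $\ring$ is a cycle. Moreover, a fork with a second dense anchor $u'$ must be the vertex $y_3$ in an instance of (b). Then (a) fails for $y_3$, so (b) holds for $y_3$, and $y_7$ has anchor $u'$. In turn, (b) holds for $y_5$. So $y_2,y_4,y_6,y_8$ all have the same anchor. By (\ref{anchor}), $y_8=y_2$. Thus $y_7=y_1$ has both $u$ and $u'$ as its anchor, a contradiction.
\qed

\begin{claim}\label{pentagon}
$(*)$ holds.
\end{claim}

{\bf Proof.}
By Claims \ref{twoanchors} and \ref{ispentagon}, we may write $\ring = y\,p\,y'\,q'\,q$ with positions $0,1,2,3,5$. Here $y$ and $y'$ have different dense anchors $u$ and $u'$, the fork $p$ has a red anchor $\rho \in Q$, and $q,q'$ are bends. The other partners of $\rho$ lie outside $\ring$. There is either one, at position $4$, or there are two, at positions $3$ and $5$.

Let $w$ be such a partner at position $3$ or $4$. It is adjacent to none of $y,p,y',q$, and it is a fork or a link. If $w$ is a fork, then it has position $3$ and a partner $w'$ at position $4$. Neither $yp\rho ww'$ nor $y'p\rho ww'$ is a tail, so the uncolored vertex $w'$ is adjacent to both $u$ and $u'$. This is impossible.

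So $w$ is a link. Let $c$ be its blue partner. If $c$ is private, then $c$ is adjacent to $u$, since $yp\rho wc$ is not a tail at $u$. But then $cw\rho py'$ is a tail at $u$. If $c$ is dense and $c \neq u$, then $w\rho pyq$ is a tail at $c$. Hence $c=u$.

Symmetrically, a partner of $\rho$ at position $5$ or $4$ is a link with blue partner $u'$. So position $4$ does not occur. The partners of $u$ are $y$ and the link at position $3$, and those of $u'$ are $y'$ and the link at position $5$. All of them lie in $Q$. No vertex surrounds $\ring$, so no further dense vertex starts an entry path.
\qed

\medskip

{\bf Proof of Lemma \ref{key}.}
Apply $(*)$ to a triple for $v$, and let $Z$ consist of the two dense neighbors of $Q$. Then $Q$ is a component of $F-Z$, and by (F1) it is not the only one. By (F5), some $u \in Z$ has an uncolored neighbor $z \notin Q$. By (F4), $z$ is the mate of $u$ in some solution $\theta$.

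Say $u$ is blue, and let $y \in \ring$ be a fork with anchor $u$. In one solution of the triple, $y$ is red with mate $u$. In the other two, $y$ is blue with two different mates. In $\theta$, the vertex $y$ is blue. So we can replace one of these two solutions by $\theta$ and obtain a triple for $y$. In this triple, $u$ has the partner $z \notin Q$, which contradicts $(*)$.
\qed

\subsection{Bounding the number of guesses}\label{rounds}

We need a finite form of Lemma \ref{key}. Let $f(0)=4$ and $f(i+1)=100f(i)^4$. Consider a marked graph with vertex set $W_h$, $h \ge 1$, and subsets $W_0 \subseteq \ldots \subseteq W_h$ with $|W_i| \le f(i)$. Call a coloring of $W_h$ {\em $i$-good} if it extends the given colors and, for $i \le i'<h$, every vertex of $W_{i'}$ has exactly one neighbor of the other color and this neighbor lies in $W_{i'+1}$.

\begin{definition}
Such a marked graph is an {\em $h$-model} if it satisfies {\rm (F1)--(F3)}, the set $W_0$ consists of three dense vertices and an uncolored vertex $v$, and the following holds for all $i<h$.
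\begin{itemize}
\item[{\rm (M1)}] Every uncolored vertex of $W_i$ receives each color in some $i$-good coloring. The vertex $v$ has three different mates in $0$-good colorings.
\item[{\rm (M2)}] Let $Z \subseteq W_i$ be a set of at most two colored vertices, and let $a,a' \in W_i \setminus Z$. Then $W_{i+1}\setminus Z$ contains a path from $a$ to $a'$, or $|Z|=2$ and $Z$ has an uncolored neighbor in $W_{i+1}$ which is not connected to $a$ in $W_h \setminus Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{finite}
For some $h$, there is no $h$-model.
\end{lemma}

{\bf Proof.}
Up to isomorphism, there are finitely many $h$-models for each $h$. Deleting $W_{h+1}\setminus W_h$ from an $(h+1)$-model leaves an $h$-model. If the lemma fails, then K\"onig's lemma gives an infinite sequence $W_0 \subseteq W_1 \subseteq \ldots$ whose initial segments are all models. Its union satisfies (F1)--(F3), and it satisfies (F5) by (M2). A second application of K\"onig's lemma, to the colorings in (M1), gives (F4). This contradicts Lemma \ref{key}.
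\qed

\medskip

Fix such an $h$, and let $D=f(h)$. These constants do not depend on $G$.

\begin{lemma}\label{hull}
Let $K$ be a cluster of a reduced state $A$ which admits a p.m.c. Let $W_0 \subseteq K$ consist of a critical vertex $v$ and three further vertices. Then there are sets $W_0 \subseteq \ldots \subseteq W_h \subseteq K$ with $|W_i| \le f(i)$ such that $G[W_h]$, with the colors given by $A$, satisfies {\rm (M1)} and {\rm (M2)}.
\end{lemma}

{\bf Proof.}
We construct $W_{i+1}$ from $W_i$ while maintaining several sets of compatible pairs, called {\em trials}. When an uncolored vertex first appears in $W_i$, we start two trials, each with one pair, giving this vertex the two colors. At the beginning, we also start three trials with pairs on three different edges at $v$.

Extend every trial by one pair for each vertex of $W_i$ which it does not yet contain, and put the vertices of all its pairs into $W_{i+1}$. A trial is extended at most $f(h)=D$ times, so $D$-extendability lets us do this. By Lemma \ref{basic}, the new vertices lie in $K$. The prescriptions of a trial started at level $i$, completed in any way that respects $A$, form an $i$-good coloring. This gives (M1).

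For each $Z,a,a'$ as in (M2), add a shortest path from $a$ to $a'$ in $G[K]-Z$ if there is one. Otherwise $|Z|=2$ by Lemma \ref{basic} $(iv)$. Let $C$ be the component of $a$ in $G[K]-Z$. Since $K$ is a cluster, some edge with an uncolored end leads from $C \cup Z$ to the rest of $K$. It starts in $Z$, so its other end is uncolored, and we add that end. The paths have at most $15$ vertices, so $|W_{i+1}| \le f(i+1)$.
\qed

\medskip

We call $W_h$ a {\em hull} of $W_0$. We also need the following result.

\begin{lemma}[Galvin, Rival and Sands \cite{GRS}]\label{grs}
For all $t$ and $k$ there is an $L$ such that every $P_t$-free graph with a path on $L$ vertices (not necessarily induced) contains $K_{k,k}$ as a subgraph.
\end{lemma}

Let $\sigma$ be a p.m.c.\ of $G$. A {\em chain of length $m$} is a sequence $(A_j,K_j)$, $1 \le j \le m$, with the following properties. Each $A_j$ is a reduced state which admits $\sigma$. Each $K_j$ is a cluster of $A_j$ with a critical vertex, and $K_{j+1} \subseteq K_j$. Finally, $A_{j+1}$ arises from $A_j$ by revealing a set $Y_j$ according to $\sigma$ and reducing.

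We use the following {\em selection rule} for $Y_j$. Choose a critical vertex $v_j \in K_j$ and, if $j \ge 2$, an induced path $T_{j-1}$ from $v_{j-1}$ to $v_j$ in $G[K_{j-1}]$. The set $Y_j$ consists of $T_{j-1}$ and, for every $i \le j$ and every set $P$ of three vertices in $(T_1 \cup \ldots \cup T_{j-1}) \cap (K_i \setminus \{v_i\})$, a hull of $P \cup \{v_i\}$ with respect to $A_i$. Thus $Y_j$ depends only on the first $j$ members of the chain, and $|Y_j|$ is bounded by a function of $j$.

\begin{lemma}\label{chain}
There is a constant $m$, independent of $G$, such that no chain of length $m$ follows the selection rule.
\end{lemma}

{\bf Proof.}
Let $N$ be large enough for the application of Ramsey's theorem below, in terms of $f(h)$. Let $k$ be large in terms of $N$, and let $m$ be large in terms of $k$. Suppose that there is such a chain. We construct an $h$-model.

\medskip

{\em Finding many hulls.}
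The path $T_j$ is revealed before $A_{j+2}$ is formed. So $T_j$ and $T_{j'}$ are disjoint for $j' \ge j+2$. Hence a path from $v_1$ to $v_m$ which uses only edges of the $T_j$ has at least $m-3$ edges. By Lemma \ref{grs}, the vertices of the $T_j$ span a $K_{k,k}$. Since each $T_j$ has at most $15$ vertices, one side contains vertices $p_0,\ldots,p_{3N}$ with $p_i \in T_{j_i}$ and $j_{i+1} \ge j_i+2$. Let $P'$ be the other side.

The vertices of $P'$ are adjacent to $p_0$, so they are colored from stage $j_1$ on. By Lemma \ref{basic} $(ii)$, so are all $p_i$. For $i=1,4,\ldots,3N-2$, the vertices $p_i,p_{i+1},p_{i+2}$ lie in $K_{j_i}$. Take the hull of $\{v_{j_i},p_i,p_{i+1},p_{i+2}\}$ chosen by the selection rule, and regard it as colored by $A_{j_i}$. Each of these $N$ hulls is revealed before the stage of the next one. So they are disjoint, and every neighbor of a hull is colored at the stages of all later hulls.

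An uncolored vertex of a hull has at most two neighbors in $P'$. As $k$ is large, some $p' \in P'$ lies in no hull and is adjacent to no uncolored vertex of a hull.

\medskip

{\em Making the hulls alike.}
List the vertices of each hull in some order. By Ramsey's theorem, there are eight hulls $S_1,\ldots,S_8$, in order of their stages, with the following two properties. First, the listings give isomorphisms between them which preserve the sets $W_i$, the vertex $v$, the partial coloring, the coloring $\sigma$, and adjacency to $p'$. Second, the pattern of edges between $S_i$ and $S_{i'}$ is the same for all $i<i'$.

Call a vertex and all its copies {\em dense} if one of the copies is adjacent to $p'$ or to a vertex of another $S_i$. The three colored vertices of $W_0$ are dense.

An uncolored vertex is not dense. It has no neighbor in an earlier hull and is not adjacent to $p'$. If it had a neighbor in a later hull, then its copies in $S_1$ and $S_2$ would have common neighbors in $S_3$, $S_4$ and $S_5$. The copy in $S_2$ would then have three colored neighbors at its stage, contradicting Lemma \ref{basic} $(ii)$.

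So $S_1$ is a marked graph. It satisfies (F1) by Lemma \ref{basic} $(iii)$, and (M1) and (M2) by Lemma \ref{hull}. It remains to verify (F2) and (F3).

\medskip

{\em Joining copies of tails.}
Consider an edge between two different $S_i$, or between $p'$ and some $S_i$. Its pattern yields a vertex adjacent to two copies of one vertex. Since that vertex has only one mate, such edges are monochromatic in $\sigma$.

Let $u$ be dense. Any two copies of $u$ in $S_3,\ldots,S_6$ are adjacent or have a common neighbor of the same color in $\sigma$. We can take this common neighbor from $\{p'\} \cup S_1 \cup S_8$ if $u$ is red, and from $\{p'\} \cup S_2 \cup S_7$ if $u$ is blue. It has no private neighbor in $S_3,\ldots,S_6$. Moreover, there is no edge between such a red connection and such a blue connection.

Suppose that there is a tail of length $5$. Connecting its copies in $S_3$ and $S_4$ gives an induced path with at least $12$ vertices. The copy of the tail in $S_5$ has no neighbor on this path. So $G$ contains both $P_{12}$ and $P_5+P_{10}$, a contradiction. This proves (F2).

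Now take two tails and a bridge as in (F3). Use the first tail in $S_3$, the bridge in $S_4$, and the second tail in $S_5$. With one red and one blue connection, they form an induced path with at least $\ell+2+a+2+\ell' \ge 12$ vertices. Hence $G$ must be $(P_5+P_{10})$-free. It follows that $S_6$ contains no induced $P_5$ of private vertices. If $\ell' \ge 4$, then the copies of the first tail in $S_3,S_4$ and the copies of the second tail in $S_5,S_6$ give an induced $P_6+P_{10}$. So $\ell' \le 3$, and symmetrically $\ell \le 3$. This proves (F3).

Thus $S_1$ is an $h$-model, contradicting the choice of $h$.
\qed

\subsection{The algorithm for PMC on $P_{12}$-free graphs}

Let $m$ be as in Lemma \ref{chain}, and let the constant $c$ bound $|Y_j|$ for all $j \le m$.

\medskip

{\bf Procedure Solve$(A,K,i)$}

\medskip

{\bf Given:} A reduced state $A$, a cluster $K$ of $A$, and an integer $i \ge 1$.\\
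{\bf Task:} Return a solution for $K$, or fail.

\begin{itemize}
\item[(a)] {\bf If} $K$ has no critical vertex {\bf then} run the algorithm of Lemma \ref{easy}. Return its output if this is a solution for $K$, and fail otherwise.
\item[(b)] {\bf If} $i=1$ {\bf then} fail.
\item[(c)] {\bf For all} ways of revealing at most $c$ vertices {\bf do}
\begin{itemize}
\item[(c.1)] Apply the Pair-Reduction Algorithm, and let $A'$ be the result. If $A'=\emptyset$, go to the next choice.
\item[(c.2)] Call Solve$(A',K',i-1)$ for every cluster $K' \subseteq K$ of $A'$.
\item[(c.3)] {\bf If} all calls succeed, and their outputs together with the colors of $A'$ form a solution for $K$, {\bf then} return this solution.
\end{itemize}
\item[(d)] Fail.
\end{itemize}

{\bf Algorithm PMC}

\medskip

{\bf Given:} A connected graph $G=(V,E)$ which is $P_{12}$-free or $(P_5+P_{10})$-free.\\
{\bf Task:} Find a p.m.c.\ of $G$, or report that there is none.

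\begin{itemize}
\item[(a)] Reduce the set of all pairs to a state $A_1$. {\bf If} $A_1=\emptyset$ {\bf then} report that there is no p.m.c.
\item[(b)] Call Solve$(A_1,V,m)$. Return its output, or report that there is no p.m.c.\ if it fails.
\end{itemize}

\begin{theorem}\label{algorithm}
Algorithm PMC is correct and runs in polynomial time.
\end{theorem}

{\bf Proof.}
{\em Correctness:} The set of all pairs is symmetric under exchanging the colors. So if $A_1 \neq \emptyset$, then all vertices are uncolored and $V$ is the only cluster. Every output is checked, and hence is a p.m.c.

Conversely, let $\sigma$ be a p.m.c. Then $A_1$ admits $\sigma$. Suppose that Solve$(A_j,K_j,m-j+1)$ fails, where $A_j$ admits $\sigma$. By Lemma \ref{easy}, $K_j$ has a critical vertex. If $j<m$, then one of the choices in Step (c) reveals, according to $\sigma$, the set $Y_j$ given by the selection rule. Let $A_{j+1}$ be the resulting state.

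Every cluster of $A_{j+1}$ which meets $K_j$ lies in $K_j$. A vertex of $K_j$ outside these clusters has its closed neighborhood colored as in $\sigma$. So if all calls in (c.2) succeeded, then (c.3) would return a solution. Hence the call fails for some cluster $K_{j+1} \subseteq K_j$. A failure of the first call therefore gives a chain of length $m$ which follows the selection rule, contradicting Lemma \ref{chain}.

\medskip

{\em Time bound:} Each call examines $n^{{\cal O}(c)}$ choices. Each choice takes time $n^{{\cal O}(D)}$ and leads to at most $n$ further calls. The recursion has depth at most $m$, so the total time is $n^{{\cal O}(cm+D)}$.
\qed

\section{PMC on $P_{13}$-free graphs is NP-complete}\label{hard}

PMC is clearly in NP. We reduce from {\sc Positive 1-in-3-SAT}, which is NP-complete \cite{GJ}. An instance is a set of at least two clauses, each consisting of three distinct variables. The question is whether some assignment makes exactly one variable of each clause true. An {\em occurrence} is a pair $o=(x,C)$, where $x$ is a variable of the clause $C$. We use three simple facts about a p.m.c.:
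\begin{itemize}
\item A clique with at least three vertices is monochromatic.
\item The two neighbors of a vertex of degree $2$ have different colors.
\item If a vertex has a red and a blue neighbor, then one of them is its mate, and all its other neighbors have its color.
\end{itemize}

\begin{theorem}\label{hard1}
PMC is NP-complete for $(P_{13},2P_6)$-free graphs.
\end{theorem}

{\bf Proof.}
Take a clique $B$ with a vertex $c_C$ for each clause $C$ and a vertex $a_o$ for each occurrence $o$. For each occurrence $o=(x,C)$, add a path $c_C\,z_o\,y_o\,w_o\,a_o$ with three new vertices. For each variable, make the vertices $z_o$ of its occurrences a clique, and likewise the vertices $y_o$. For each clause with occurrences $o_1,o_2,o_3$, add a copy of the cube $\{0,1\}^3$ without the vertex $000$, and join its $i$-th unit vector to $a_{o_i}$. Call the resulting graph $G$.

The components of $G-B$ are $P_6$-free. For the cube this is well known. In the component of a variable, an induced path contains at most two vertices of each of the two cliques. If it also contains two of the pendant vertices $w_o$, then it is a $P_4$. So every induced $P_6$ of $G$ meets the clique $B$, and $G$ is $2P_6$-free. Since $P_{13}$ contains $2P_6$, the graph is also $P_{13}$-free.

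\medskip

Suppose that $G$ has a p.m.c., say with $B$ blue. Each $w_o$ has degree $2$, so each $y_o$ is red. Thus $z_o$ has a red and a blue neighbor outside its clique, and this clique is monochromatic. Call a variable true if its vertices $z_o$ are red. Since $c_C$ has exactly one red neighbor, exactly one variable of $C$ is true.

Conversely, take a satisfying assignment. Color $B$ blue and all $y_o$ red. For a true occurrence, color $z_o$ red and $w_o$ blue. For a false occurrence, color $z_o$ blue and $w_o$ red. In the cube of a clause with true occurrence $o_i$, color red exactly the vertices whose $i$-th coordinate is $1$. The mates are then $c_Cz_o$ and $y_ow_o$ for true $o$, and $z_oy_o$ and $w_oa_o$ for false $o$. In the cube they are the edges in direction $i$, with $a_{o_i}$ in place of $000$. This is a p.m.c.
\qed

\begin{theorem}\label{hard2}
PMC is NP-complete for $(3P_5,P_5+P_{11})$-free graphs.
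\end{theorem}

{\bf Proof.}
Take a clique $R$ with two vertices $c_C,r_C$ for each clause $C$, and a clique $B$ with a vertex $a_o$ for each occurrence $o$. For each occurrence $o=(x,C)$, add a vertex $z_o$ adjacent to $c_C$ and $a_o$. For each variable, make the vertices $z_o$ of its occurrences a clique. For each clause $C$ with occurrences $o_1,o_2,o_3$, add a $5$-cycle $y_1\,p\,y_2\,q_2\,q_1$, a vertex $s$, and the edges
\[
y_1a_{o_1},\qquad y_2a_{o_2},\qquad p\,r_C,\qquad s\,r_C,\qquad s\,a_{o_3}.
\]

In the resulting graph $G$, the components of $G-(R \cup B)$ are cliques and $5$-cycles. So every induced $P_5$ meets $R$ or $B$, and $G$ is $3P_5$-free. An induced path which meets only one of $R$ and $B$ has at most $4+2+4$ vertices. So every induced $P_{11}$ meets both cliques, and $G$ is $(P_5+P_{11})$-free.

\medskip

In a p.m.c., $R$ and $B$ are monochromatic. They have different colors because $s$ has degree $2$; say $R$ is red. As before, the clique of each variable is monochromatic. Call a variable true if its clique is blue. The vertex $c_C$ shows that exactly one variable of $C$ is true.

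Conversely, given a satisfying assignment, color $R$ red and $B$ blue, and color $z_o$ blue exactly for the true occurrences. Then $z_o$ is the mate of $c_C$ if $o$ is true, and of $a_o$ otherwise. If $o_1$ is true, color $y_1,p,q_1$ red and $y_2,q_2,s$ blue. This gives the mates $y_1a_{o_1}$, $py_2$, $q_1q_2$ and $sr_C$. The case that $o_2$ is true is symmetric. If $o_3$ is true, color $q_1,q_2,s$ red and $y_1,p,y_2$ blue. This gives the mates $y_1q_1$, $y_2q_2$, $pr_C$ and $sa_{o_3}$. So $G$ has a p.m.c.
\qed

\medskip

{\bf Proof of Theorem \ref{main}.}
The polynomial cases follow from Theorem \ref{algorithm} and Lemma \ref{plusP4}. Suppose that $H$ contains none of $P_{13}$, $2P_6$, $3P_5$ and $P_5+P_{11}$ as an induced subgraph. Then at most two components of $H$ have five or more vertices. If there is one, it has at most $12$ vertices. If there are two, then one is a $P_5$ and the other has at most $10$ vertices. So $H$ is among the polynomial cases. For every other linear forest, Theorem \ref{hard1} or Theorem \ref{hard2} applies.
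\qed

\section{Conclusion}

PMC on $P_t$-free graphs changes from polynomial to NP-complete between $t=12$ and $t=13$, and its complexity on $H$-free graphs is now known for all linear forests $H$. The threshold comes from vertices with three possible mates. Tails of length $4$ do not suffice to connect such a vertex to a large instance, whereas tails of length $5$ do, as the cube gadget shows.

Our constants come from compactness and from Ramsey's theorem, and we have not computed them. An algorithm with a small exponent would be of interest. For a dichotomy covering all $H$-free graphs, it remains to treat those $H$ whose components are paths and subdivided claws, with at least one claw.

\end{document}
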